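\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}

\begin{document}

\title{Zero-electron-mass limit of the two-fluid Euler-Poisson equations with finite electron energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
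We consider the undamped two-fluid Euler-Poisson equations in $\R^3$, with isothermal irrotational electrons, as the mass ratio $\e^2=m_e/m_i$ tends to zero. Fix any smooth, rapidly decaying solution on $[0,T]$ of the ion equations with Boltzmann electrons. It may be large and rotational. We prove that the two-fluid equations have a classical solution on all of $[0,T]$ for neutral data in a neighbourhood whose radius is independent of $\e$. The electron velocity may thus be of order $1/\e$, and the Boltzmann relation may be violated by a small amount that does not vanish with $\e$. In this class the solutions converge in the energy norm if and only if the data do. For large data the lifespan can be $O(\e)$. No spectral hypothesis is made, although the ions may trap Langmuir waves. The proof uses no decay in time of the solution. It rests on a decay estimate in space, on normal forms, and on the fact that outgoing high-frequency waves do not return.
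\end{abstract}

\section{Introduction}
In the fluid description of an unmagnetized plasma, electrons and ions are two compressible gases coupled by their electric field. Let $(n,u)$ and $(\rho,v)$ be the density and velocity of the electrons and of the ions, and let $\phi$ be the potential. On the time scale of the ions, the equations read
\begin{equation}\label{EP}
\left\{\begin{aligned}
&\partial_tn+\dv(nu)=0,&&\e^2(\partial_tu+u\cdot\nabla u)+\nabla\log n=\nabla\phi,\\
&\partial_t\rho+\dv(\rho v)=0,&&\partial_tv+v\cdot\nabla v+\rho^{-1}\nabla P(\rho)=-\nabla\phi,\\
&\Delta\phi=n-\rho,&&(n,u,\rho,v)|_{t=0}=(n_0,u_0,\rho_0,v_0),
\end{aligned}\right.
\end{equation}
where $x\in\R^3$ and $\nabla\phi\in L^2$. The electrons are isothermal. The ion pressure $P$ is any smooth function on $(0,\infty)$ with $P'>0$. The parameter $\e^2=m_e/m_i$ is smaller than $10^{-3}$ in practice.

Setting $\e=0$ gives the Boltzmann relation $n=e^\phi$ and the \textit{ion equations}
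\begin{equation}\label{ION}
\left\{\begin{aligned}
&\partial_t\bar\rho+\dv(\bar\rho\bar v)=0,\qquad
\partial_t\bar v+\bar v\cdot\nabla\bar v+\bar\rho^{-1}\nabla P(\bar\rho)=-\nabla\bar\phi,\\
&\Delta\bar\phi=\bar n-\bar\rho,\qquad \bar n=e^{\bar\phi}.
\end{aligned}\right.
\end{equation}
The zero-electron-mass problem asks for which data \eqref{ION} describes \eqref{EP}. Let $\delta$ be the size of $(n-\bar n,\e u)$ at $t=0$. In the terminology of the low-Mach-number limit, data with $\delta=O(\e)$ are already \textit{ill-prepared}, because they create oscillations of $u$ of order one. Their electron kinetic energy $\frac12\e^2\int n|u|^2$ nevertheless tends to zero. The scaling dictated by the energy is $\delta=O(1)$, which means that $u$ is a fixed fraction of the electron thermal speed $1/\e$.

For a constant ion background the limit was justified by Al\`{\i}, Chen, J\"ungel and Peng \cite{ACJP} for well-prepared data. Ill-prepared data were treated by Al\`{\i} and Chen \cite{AC}, and by Xu and Zhang \cite{XZ}, who obtained global convergence for small data in the presence of damping. In that model the ions are frozen, so \eqref{ION} does not appear. For the two-fluid system, expansions from prepared data are justified in \cite{LPX,XiZ}. The closest work is that of Grenier, Guo, Pausader and Suzuki \cite{GGPS}. They derive \eqref{ION} by an expansion in $\e$, and in $\R^3$ they admit ill-prepared data by adding an initial layer which disperses the excess electron density and velocity. Alves and Tzavaras \cite{AT} prove convergence by relative energy for dissipative weak solutions, whose existence is assumed. For a fixed mass ratio, and for the one-fluid models, small irrotational perturbations of the \textit{constant} state are global \cite{G,GP,GIP}.

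The present paper treats the scaling $\delta=O(1)$ around an \textit{arbitrary} localized solution of \eqref{ION}, on any compact subinterval of its lifespan. To our knowledge, even a lifespan independent of $\e$ was not known in this setting. The classical energy method gives a time of order $\e/\delta$.

\subsection{Reformulation}
Assume $\operatorname{curl}u=0$, a property which is preserved by the flow. Put $\Lambda=(1-\Delta)^{1/2}$, $\Q=\nabla\Delta^{-1}\dv$, $\tau=t/\e$, and
\begin{gather*}
w=\e u,\qquad \mu=\log n-\bar\phi,\qquad E=\nabla(\phi-\bar\phi),\qquad z=E-\nabla\mu,\\
\tilde\rho=\rho-\bar\rho,\qquad\tilde v=v-\bar v .
\end{gather*}
Since $z=\nabla\phi-\nabla\log n$ and $\partial_\tau\nabla\phi=\Q(\e\rho v-nw)$, we have
\begin{equation}\label{wz}
\begin{aligned}
\partial_\tau w&=z-w\cdot\nabla w,\\
\partial_\tau z&=-\Lambda^2w+\nabla\big(w\cdot\nabla(\bar\phi+\mu)\big)-\Q((n-1)w)+\e\Q(\rho v).
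\end{aligned}
\end{equation}
Let $R=n-\bar n-\mu=(\bar n-1)\mu+\bar n(e^\mu-1-\mu)$. The Poisson equations give $\dv z=\Lambda^2\mu+R-\tilde\rho$. Hence $\mu=\mu_0+\mu_1$, where
\begin{equation}\label{mu}
\mu_0=\Lambda^{-2}\dv z,\qquad\mu_1=\Lambda^{-2}(\tilde\rho-R),\qquad\text{and}\qquad E=\Lambda^{-2}z+\nabla\mu_1 .
\end{equation}
The complex vector $U=\Lambda w+iz$ therefore solves the Klein-Gordon equation
\begin{equation}\label{U}
(\partial_\tau+i\Lambda)U=\cN:=\Q(B+S_0+G+i\e\rho v),
\end{equation}
with
\begin{align*}
B&=-\Lambda(w\cdot\nabla w)-i\nabla(w\cdot z)+i\nabla(w\cdot\Lambda^{-2}z)-i\mu_0w,\\
S_0&=i\nabla(w\cdot\nabla\bar\phi)-i(\bar n-1)w,\qquad
G=i\nabla(w\cdot\nabla\mu_1)-i(\mu_1+R)w.
\end{align*}
Here $B$ is quadratic in $U$ with constant coefficients, while $S_0$ is linear, large and localized.

In the variable $V=\big(\int_1^\rho\sqrt{P'(y)}\,dy/y,\;v\big)$ the ions obey $\partial_tV+\sum A_j(V)\partial_jV=-(0,\nabla\phi)$ with symmetric matrices $A_j$. We remove the oscillating part of the force by setting $Y=V-\bar V+(0,\e\Lambda^{-2}w)$. By \eqref{wz} and \eqref{mu},
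\begin{equation}\label{Y}
\begin{aligned}
\partial_tY+\sum A_j(V)\partial_jY={}&-\sum\big(A_j(V)-A_j(\bar V)\big)\partial_j\bar V+\e\sum A_j(V)\partial_j(0,\Lambda^{-2}w)\\
&-\big(0,\nabla\Lambda^{-2}(\tilde\rho-R+\tfrac12|w|^2)\big).
\end{aligned}
\end{equation}

We must control the quasilinear equation \eqref{U} up to $\tau=T/\e$ for data whose size is independent of $\e$. This is in effect a global existence problem. The usual tool, decay in time, is not available, since $S_0$ can create bound states (Remark \ref{trap}). These change with $t$ and may enter or leave the continuous spectrum. For semilinear Klein-Gordon equations with a static potential, bound states are treated under spectral conditions and a Fermi golden rule \cite{SW,BC,LP}. There is no reason for such conditions to hold along a given ion flow.

Our argument has three steps, and uses only the energy to control the bound states.
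\begin{enumerate}
\item A bounded localized source produces a wave of size $|x|^{-1/2}$, uniformly in time. This wave varies slowly on spheres, so bounded energy improves the rate to almost $|x|^{-2/3}$. Then $|U|^2$ is a short-range coefficient.
\item After a normal form, an energy-Morawetz estimate closes at high frequency. It allows high norms to grow like $\tau^{1/2}$.
\item That growth is carried by waves which have left the ion disturbance and do not return. Subtracting them gives local regularity, uniformly in time, which pays for the derivatives lost in the first step.
\end{enumerate}
Several tools are borrowed. The relative energy is that of \cite{AT}. Normal forms are due to Shatah \cite{Sh}, and we apply them to energies as in \cite{HITW}. The multiplier is of Morawetz type \cite{Mo}, used modulo lower-order terms as in \cite{MST}. The first step is in the spirit of the radial lemma of Strauss \cite{St}. The third uses the translation representation of Lax and Phillips \cite{LaP}. Incoming and outgoing waves were used by Tao \cite{T} to study bounded solutions of nonlinear Schr\"odinger equations without spectral assumptions.

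\subsection{Main results}
Throughout, we fix $T>0$ and a solution of \eqref{ION} such that
\begin{equation}\label{bg}
(\bar\rho-1,\bar v,\bar\phi)\in C^\infty([0,T];\mathcal S(\R^3)),\qquad\bar\rho>0 .
\end{equation}

\begin{thm}\label{thm1}
There are an absolute integer $s$, and constants $\delta_0,C>0$ depending only on $P$, $T$ and the solution \eqref{bg}, with the following property. Let $0<\e\le\delta\le\delta_0$. Suppose that $(n_0-1,u_0,\rho_0-1,v_0)\in H^\infty$, $\operatorname{curl}u_0=0$, $\int(n_0-\rho_0)\,dx=0$, and
\begin{equation}\label{data}
\big\|\jb x^3\big(n_0-\bar n(0),\ \e u_0,\ \rho_0-\bar\rho(0),\ v_0-\bar v(0)\big)\big\|_{H^{s+1}}\le\delta .
\end{equation}
Then \eqref{EP} has a unique smooth solution on $[0,T]$, and for $0\le t\le T$
\begin{equation}\label{main}
\|(n-\bar n,\ \e u,\ \nabla\phi-\nabla\bar\phi)\|_{L^2\cap W^{2,\infty}}+\|(\rho-\bar\rho,\ v-\bar v)\|_{H^s}\le C\delta .
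\end{equation}
\end{thm}

\begin{thm}\label{thm2}
In the setting of Theorem \ref{thm1}, let
\[
d(t)=\|(n-\bar n,\ \e u,\ \rho-\bar\rho,\ v-\bar v,\ \nabla\phi-\nabla\bar\phi)(t)\|_{L^2}.
\]
Then, for $0\le t\le T$,
\begin{gather}
C^{-1}(d(0)+\e)\le d(t)+\e\le C(d(0)+\e),\label{two}\\
\|(\rho-\bar\rho,v-\bar v)(t)\|_{L^2}\le C\big(\|(\rho-\bar\rho,v-\bar v)(0)\|_{L^2}+\delta^2\big).\label{rate}
\end{gather}
In particular, for a family of data as in Theorem \ref{thm1} with $\delta=\delta_0$ and $\e\to0$, one has $\sup_td(t)\to0$ if and only if $d(0)\to0$. In that case $(n,\rho,v,\nabla\phi)\to(e^{\bar\phi},\bar\rho,\bar v,\nabla\bar\phi)$ also in $C([0,T];W^{1,\infty})$.
\end{thm}

The smallness of $\delta_0$ cannot be dropped, even for ions at rest.

\begin{thm}\label{thm3}
Let $0\le g\in C_c^\infty((0,1))$, $g\not\equiv0$, and take $n_0=\rho_0=1$, $v_0=0$, $\e u_0=A\,g(|x|)x$. There are $A_0$ and $C$, depending only on $g$, such that for $A\ge A_0$ and $\e^2P'(1)\le1$ the smooth solution of \eqref{EP} has lifespan at most $C\e/A$.
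\end{thm}

\begin{rmk}
There is no smallness or irrotationality in \eqref{bg}. For the local theory of \eqref{ION} see \cite{LLS}. Schwartz decay persists as long as the solution is smooth, by weighted energy estimates, because the Poisson equation in \eqref{ION} is screened.
\end{rmk}

\begin{rmk}
The limit holds for electron velocities of any size $o(1/\e)$. For ill-prepared data in the usual sense, $\delta=O(\e)$, with unperturbed ion data, \eqref{rate} bounds the error for the ions by $Cm_e/m_i$.
\end{rmk}

\begin{rmk}\label{trap}
Bound states do occur. With the ions frozen, \eqref{wz} linearizes to $\partial_\tau^2w+\mathcal Lw=0$, where $\mathcal Lw=-\nabla(\bar n^{-1}\dv(\bar nw))+\Q(\bar nw)$. This operator is self-adjoint on the gradient fields of $L^2(\bar n\,dx)$, with essential spectrum $[1,\infty)$. Suppose $\bar n$ equals a constant $c<1$ on a large ball. For gradients of functions supported in that ball, the Rayleigh quotient is $c+\|\dv w\|_{L^2}^2/\|w\|_{L^2}^2$. Thus $\mathcal L$ can have arbitrarily many eigenvalues below $1$. They are Langmuir waves trapped in a density cavity, and they exclude dispersive estimates of the kind used in \cite{XZ}.
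\end{rmk}

\begin{rmk}
When $d(0)$ does not tend to zero, we do not identify the limit of the ions beyond the error $O(\delta^2)$ in \eqref{rate}. This is the formal size of the ponderomotive force of the trapped waves. Electron vorticity, other electron pressure laws and periodic domains are not covered.
\end{rmk}

Section 2 collects the linear and bilinear tools, and Section 3 recalls the local theory. Section 4 contains the uniform estimate and the proof of Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Section 5. For the massless electron limit of collisional kinetic models, see \cite{BGNS,FG}.

\section{Preliminary}
We write $\|\cdot\|$ and $\jb{\cdot,\cdot}$ for the norm and the product of $L^2(\R^3)$. The constants in $\lesssim$ may depend on $P$, $T$ and \eqref{bg}. They never depend on $\e\in(0,1]$, on $\delta$, or on the parameters $N$, $x_0$, $\ell$ and time intervals introduced below. Set
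\begin{gather*}
h(x)=\jb x^{-1}+\e,\qquad\omega=h^{0.55},\\
\|f\|_{k,\beta}=\|h^{-\beta}f\|_{H^k},\qquad|f|_{k,\beta}=\|h^{-\beta}f\|_{W^{k,\infty}},\qquad[f]_k=\|f\|_{k,0.59}+|f|_{k,1.19}.
\end{gather*}
The decimal exponents are not optimal. Note that $\jb x^{-1}\lesssim\omega\approx\jb x^{-0.55}+\e^{0.55}$.

A \textit{weight} is a smooth $p>0$ with $|\partial^\alpha p|\lesssim p$ and $p(x)\lesssim\jb{x-y}^{10}p(y)$. The kernels of $\Lambda^{-1}$, $\Lambda^{-2}$ and $\nabla\Lambda^{-2}$ are integrable and decay exponentially, so these operators are bounded on weighted $L^q$, $1\le q\le\infty$. We fix a smooth radial $\chi$ with $\chi=0$ for $|\xi|\le1$ and $\chi=1$ for $|\xi|\ge2$. Let $\Psi^j(p)$ be the class of pseudodifferential operators whose symbols satisfy $|\partial_x^{\alpha'}\partial_\eta^\alpha a|\lesssim p(x)\jb\eta^{j-|\alpha|}$. The first lemma is the standard calculus.

\begin{lem}[{\cite[Sections 18.5--18.6]{H}}]\label{calc}
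If $A\in\Psi^0(p)$, then $\|p'Af\|\lesssim\|p'pf\|$ for any weight $p'$. If $A\in\Psi^j(p)$ and $A'\in\Psi^{j'}(p')$ are scalar, then $AA'\in\Psi^{j+j'}(pp')$ and $[A,A']\in\Psi^{j+j'-1}(pp')$. If the weights are powers of $\jb x$ and each $x$-derivative of the symbols gains $\jb x^{-1}$, then each step of the symbolic expansion gains $\jb x^{-1}\jb\eta^{-1}$. The same holds with $\jb\eta^j$ replaced by a temperate order function. Each bound involves finitely many seminorms.
\end{lem}

Next we consider bilinear operators
\[
T_b(f,g)(x)=(2\pi)^{-6}\iint e^{ix\cdot(\xi+\eta)}b(\xi,\eta)\hat f(\xi)\hat g(\eta)\,d\xi\, d\eta .
\]
We write $b\in\cB$ if $|\partial_\xi^{\alpha'}\partial_\eta^\alpha b|\le C_{\alpha\alpha'}\jb\xi^{L_{\alpha\alpha'}}\jb\eta^{-|\alpha|}$. For all symbols used below the exponents $L_{\alpha\alpha'}$ are \textit{absolute}. In particular they do not depend on $s$, although $C_{\alpha\alpha'}$ may. By Peetre's inequality, $\cB$ is stable under multiplication by standard symbols of order zero in $\xi$, $\eta$ or $\xi+\eta$.

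\begin{lem}\label{bil}
There is an absolute integer $k_0\ge10$ such that the following holds for $b\in\cB$.

{\rm(i)} $T_b(a,\cdot)\in\Psi^0(p)$. The seminorms needed to apply Lemma \ref{calc} with orders $|j|\le1$ are $O(\|p^{-1}a\|_{W^{k_0,\infty}})$.

{\rm(ii)} $\|p_1p_2T_b(f,g)\|_{W^{8,q}}\lesssim\|p_1f\|_{W^{k_0,q_1}}\|p_2g\|_{W^{k_0,q_2}}$ if $1/q=1/q_1+1/q_2\le1$.

{\rm(iii)} For signs $\iota,\iota'$, let $\Phi=\jb{\xi+\eta}-\iota\jb\xi-\iota'\jb\eta$. Then $\tilde b=b/(i\Phi)\in\cB$, and
\begin{equation}\label{nf}
(\partial_\tau+i\Lambda)T_{\tilde b}(f,g)=T_b(f,g)+T_{\tilde b}\big((\partial_\tau+i\iota\Lambda)f,g\big)+T_{\tilde b}\big(f,(\partial_\tau+i\iota'\Lambda)g\big).
\end{equation}
\end{lem}
\begin{proof}
Let $j$ be a large absolute integer. The symbol of $T_b(a,\cdot)$ is $k_\eta*\Lambda^{2j}a$, where $\hat k_\eta=\jb\xi^{-2j}b(\cdot,\eta)$. For the finitely many $\alpha$ needed, $|\partial_\eta^\alpha k_\eta(y)|\lesssim\jb y^{-14}\jb\eta^{-|\alpha|}$. This gives (i). Likewise, for $|\alpha|\le8$, the symbol $(\xi+\eta)^\alpha\jb\xi^{-2j}\jb\eta^{-2j}b$ has a kernel $k$ with $\jb y^{10}\jb{y'}^{10}k(y,y')\in L^1$. The inequalities of Minkowski and H\"older give (ii).

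If $\iota'=+$, then $|\Phi|\ge\jb\xi-|\xi|\ge(2\jb\xi)^{-1}$. Also $\Phi\in\cB$, because $\jb{\xi+\eta}-\jb\eta=\int_0^1\xi\cdot(\eta+r\xi)\jb{\eta+r\xi}^{-1}dr$. If $\iota'=-$, then $\Phi\ge\sqrt{4+|\xi|^2}-\jb\xi\ge\jb\xi^{-1}$, and $\Phi\ge\jb\eta/2$ when $\jb\eta\ge2\jb\xi$. So $\Phi/\jb\eta\in\cB$ is bounded below by $c\jb\xi^{-2}$. In both cases $1/\Phi\in\cB$. The identity \eqref{nf} is read off from the symbols.
\end{proof}

We now fix
\[
K=k_0+10,\qquad\sigma=200(K+3),\qquad s=60(\sigma+5).
\]

\begin{lem}\label{wt}
For $0\le\beta\le1.2$,
\begin{gather}
\|\Q f\|_{k,\beta}\lesssim\|f\|_{k,\beta},\qquad|\Q f|_{k,1.15}\lesssim[f]_{k+1},\label{Qb}\\
\|f\|_{K+3,\beta-0.01}\lesssim\|f\|_{0,\beta}+\|\omega f\|_{H^\sigma},\label{I1}\\
|f|_{K+1,\beta-0.01}\lesssim\sup_{x_0}\|h^{-\beta}f\|_{L^2(|x-x_0|\le1)}+\|\omega f\|_{H^\sigma}.\label{I2}
\end{gather}
\end{lem}
\begin{proof}
For $2\le q<\infty$, $\jb x^{\beta q}$ is a Muckenhoupt $A_q$ weight. So is its truncation $\min(\jb x,1/\e)^{\beta q}\approx h^{-\beta q}$, uniformly in $\e$. Singular integrals are bounded on $L^q$ with $A_q$ weights \cite[Chapter V]{S}. This gives the first bound. For the second, H\"older's inequality gives $\|h^{-1.15}f\|_{W^{k+1,30}}\lesssim[f]_{k+1}$, and we use $q=30$ and Sobolev embedding.

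On a unit ball, $h$ is comparable to a constant and $\|f\|_{H^{K+3}}\lesssim\|f\|_{L^2}^{199/200}\|f\|_{H^\sigma}^{1/200}$. Since $(\beta+0.55)/200<0.01$, we get \eqref{I1} by summing over balls and \eqref{I2} by taking the supremum.
\end{proof}

The next lemma is the decay estimate in space. Its constant does not depend on $\tau_0$.

\begin{lem}\label{decay}
Let $(\partial_\tau+i\Lambda)\cV=\Q S$ on $[0,\tau_0]$. Then
\[
|\cV(\tau_0)|_{0,0.65}\lesssim\|\cV(0)\|_{8,1}+\sup_\tau\big(\|S\|_{8,1}+\|h^{-1/2}S\|_{W^{8,1}}\big)+\|\cV(\tau_0)\|_{2,-0.01}.
\]
\end{lem}
\begin{proof}
Let $k_\tau$ be the radial kernel of $e^{-i\tau\Lambda}\Lambda^{-6}$. The classical Klein-Gordon estimate is $|k_\tau|\lesssim\jb\tau^{-3/2}$, see \cite[Section 7.2]{H2}. For $|x|\ge2\tau+1$, two integrations by parts give $|k_\tau(x)|\lesssim|x|^{-2}$. Thus $|k_\tau(x)|\lesssim(1+\tau+|x|)^{-3/2}$. The mean $k_\tau^*(x)$ of $k_\tau$ over the ball of radius $|x|$ obeys the same bound, and
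\[
\nabla^2\Delta^{-1}k_\tau=\tfrac13k_\tau^*I+(k_\tau-k_\tau^*)\,x\otimes x/|x|^2 .
\]
Convolving with the kernels of $\Lambda^{-2}$ and $\nabla\Lambda^{-2}$, we find that the kernel $\mathbf k_\tau$ of $\Q e^{-i\tau\Lambda}\Lambda^{-8}$ satisfies
\[
|\mathbf k_\tau|+|\nabla\mathbf k_\tau|\lesssim(1+\tau+|x|)^{-3/2},\qquad\|\mathbf k_\tau\|\lesssim1,\qquad\mathbf k_\tau(Ox)=O\mathbf k_\tau(x)O^\top
\]
for every rotation $O$.

Normalize the right side of the lemma to $1$. For $|x|\le2$ we use Sobolev embedding. Consider a sphere $|x|=r\ge2$, let $h_r$ be the value of $h$ on it, and use Duhamel's formula. The data in $|y|\ge r/2$ contribute $O(h_r)$ by the Cauchy-Schwarz inequality. The data in $|y|\le r/2$ contribute at most $Cr^{-3/2}\|h\|_{L^2(|y|\le r)}\lesssim h_r$. The source in $|y|\ge r/2$ contributes at most
\[
C\int_0^\infty\min\big(h_r,\ h_r^{1/2}\tau^{-3/2}\big)\,d\tau\lesssim h_r^{2/3}.
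\]
There remains
\[
\cV_1(x)=\int_0^{\tau_0}\int_{|y|\le r/2}\mathbf k_\tau(x-y)\Lambda^8S(\tau_0-\tau,y)\,dy\,d\tau .
\]
Let $\vartheta=h_r^{1/3}$ and $|O-I|\le\vartheta$. Since $\mathbf k_\tau(Ox-y)=O\mathbf k_\tau(x-O^\top y)O^\top$,
\[
|\mathbf k_\tau(Ox-y)-\mathbf k_\tau(x-y)|\lesssim\min(1,\vartheta\jb y)(\tau+r)^{-3/2}\lesssim\vartheta^{1/2}h(y)^{-1/2}(\tau+r)^{-3/2}.
\]
The last step uses $\e\le\vartheta$ when $\jb y\ge1/\e$. Hence $|\cV_1(Ox)-\cV_1(x)|\lesssim\vartheta^{1/2}r^{-1/2}\lesssim h_r^{2/3}$.

It follows that $\cV(\tau_0,x)$ differs by $O(h_r^{2/3})$ from its mean over a spherical cap of area $\approx\vartheta^2r^2$. By the trace inequality this mean is at most
\[
C(\vartheta r)^{-1}\|\cV(\tau_0)\|_{L^2(|x|=r)}\lesssim h_r^{2/3-0.01}\lesssim h_r^{0.65}.\qedhere
\]
\end{proof}

The last tool is the translation representation. For $y\in\R$ and $\nu\in\mathbb S^2$ put
\[
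Jf(y,\nu)=(2\pi)^{-2}\int_1^\infty e^{iy\lambda}(\lambda r)^{1/2}\hat f(r\nu)\,d\lambda,\qquad r=\sqrt{\lambda^2-1}.
\]
Then $J$ is an isometry from $L^2(\R^3)$ into $L^2(\R\times\mathbb S^2)$, and $J(e^{-i\tau\Lambda}f)(y)=Jf(y-\tau)$. Negative $y$ corresponds to incoming waves.

\begin{lem}\label{LPh}
Let $0\le\beta\le2$ and $\ell>0$, and let $q(\xi)$ be a symbol of order $0$ supported in $|\xi|\ge1$. Then
\begin{gather}
\|Jq(D)f\|_{L^2(y\le-\ell)}\lesssim(\ell^{-1}+\e)^\beta\|f\|_{0,\beta},\label{J1}\\
\|\jb x^{-\beta}f\|\lesssim\|\jb y^{-\beta}Jf\|_{L^2}\qquad\text{if }\operatorname{supp}\hat f\subset\{|\xi|\ge1\}.\label{J2}
\end{gather}
\end{lem}
\begin{proof}
On $r\ge1/2$, $\partial_\lambda=(\lambda/r)\partial_r$, and both $\lambda/r$ and $\partial_r\log(\lambda r)$ are bounded with their derivatives. So $\|\jb y^\beta J\chi(2D)f\|_{L^2}\lesssim\|\jb x^\beta f\|$ for $\beta=0,2$, and by interpolation for $0\le\beta\le2$. The dual statement is \eqref{J2}. For \eqref{J1}, apply this bound to $q(D)(f1_{|x|\le1/\e})$ and use the isometry for the rest.
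\end{proof}

\section{Local existence}
Replace the Poisson equation by $\partial_t\nabla\phi=\Q(\rho v-nu)$. In the unknowns $(\log n,w,V,\nabla\phi)$, \eqref{EP} becomes a symmetric hyperbolic system whose only nonlocal term is of order zero. The Poisson equation and the condition $\operatorname{curl}u=0$ are propagated. The classical theory \cite[Chapter 2]{M} gives the following.

\begin{prop}\label{loc}
Fix $\e>0$ and data with $(\log n,w,V,\nabla\phi)\in H^\infty$ and positive densities. There is a unique maximal solution, smooth in time with values in $H^\infty$. It continues as long as the densities stay in a compact subset of $(0,\infty)$ and the $W^{1,\infty}$ norm stays bounded.
\end{prop}

For the data of Theorem \ref{thm1}, $f=\dv E(0)$ has mean zero and $\|\jb x^3f\|_{H^{s+1}}\lesssim\delta$. Hence $|\nabla\hat f|\lesssim\delta$ and $|\hat f|\lesssim\delta|\xi|$. This controls $\hat E(0)=-i\xi|\xi|^{-2}\hat f$ in $H^1$ near $\xi=0$, and we obtain
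\begin{equation}\label{init}
\|\jb x(U,\mu,E)(0)\|_{H^s}+\|\jb x^3Y(0)\|_{H^s}\lesssim\delta .
\end{equation}

\section{A uniform \textit{a priori} estimate}
Set $\gamma=\delta^{2/3}$ and
\[
\mathcal E=|(U,\mu)|_{K,0.6}+\|(U,\mu)\|_{K,-0.01}+\|(\tilde\rho,\tilde v)\|_{H^s}.
\]

\begin{prop}\label{apriori}
There are $\delta_0,C_1>0$ with the following property. Let $\e\le\delta\le\delta_0$, and consider a smooth solution on $[0,T']$, $T'\le T$, with data as in Theorem \ref{thm1}. If
\begin{equation}\label{boot}
\mathcal E\le\gamma\quad\text{on }[0,T'],
\end{equation}
then $\mathcal E+d\le C_1\delta$ on $[0,T']$.
\end{prop}

Theorem \ref{thm1} follows by continuation. Indeed, $\mathcal E$ is continuous in time for fixed $\e$, and $\mathcal E(0)\lesssim\delta$ by \eqref{init}. For small $\delta_0$ we have $C_1\delta\le\gamma/2$, so \eqref{boot} persists. By Proposition \ref{loc} the solution reaches $T$, and the bound on $\mathcal E+d$ contains \eqref{main}.

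The proof of Proposition \ref{apriori} takes a series of lemmas, in all of which \eqref{boot} is assumed and $\delta_0$ is small. We often use
\[
\gamma^2\le\delta,\qquad\e^{1/3}\gamma\le\delta,\qquad0\le\tau\le T/\e .
\]

\begin{lem}\label{rel}
The estimate \eqref{two} holds on $[0,T']$. In particular,
\begin{equation}\label{L2}
\|(w,\mu,E,\tilde\rho,\tilde v,R)\|+\|U\|_{H^{-1}}\lesssim\delta .
\end{equation}
\end{lem}
\begin{proof}
Let $e''=P'/\rho$, and write $f(\rho|\bar\rho)=f(\rho)-f(\bar\rho)-f'(\bar\rho)\tilde\rho$. The equations give
\begin{align*}
\frac d{dt}\int\Big(\frac n2|w|^2+n\mu-n+\bar n\Big)&=\int nu\cdot E-\int(n-\bar n)\partial_t\bar\phi,\\
\frac d{dt}\int\Big(\frac\rho2|\tilde v|^2+e(\rho|\bar\rho)\Big)&=-\int\rho\tilde v\cdot E-\int\rho\tilde v\cdot(\tilde v\cdot\nabla\bar v)-\int P(\rho|\bar\rho)\dv\bar v,\\
\frac d{dt}\int\frac12|E|^2&=\int E\cdot(\rho v-\bar\rho\bar v-nu+j),
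\end{align*}
where $j=-\nabla\Delta^{-1}\partial_t\bar n\in C^\infty([0,T];H^\infty)$. The sum $H$ of the three energies is comparable to $d^2$. Since $\rho v-\bar\rho\bar v-\rho\tilde v=\tilde\rho\bar v$,
\[
H'=\int j\cdot E-\int(n-\bar n)\partial_t\bar\phi+O(d^2)=\int j\cdot z-\int\partial_t\bar n\,(e^\mu-1-\mu)+O(d^2).
\]
Now $z=\e\partial_tw+\frac12\nabla|w|^2$, so $\int j\cdot z=\e\frac d{dt}\int j\cdot w+O(\e d+d^2)$. For large $C$, the quantity $\tilde H=H-\e\int j\cdot w+C\e^2$ is comparable to $d^2+\e^2$ and satisfies $|\tilde H'|\lesssim\tilde H$. Gronwall's inequality gives both sides of \eqref{two}.
\end{proof}

The quantities that do not oscillate decay about twice as fast as $U$.

\begin{lem}\label{ions}
We have
\begin{gather}
[(\tilde\rho,\tilde v,R,\mu_1)]_K\lesssim\delta+\|(\tilde\rho,\tilde v)\|_{H^s}+|\mu|_{K,-1}\lesssim\gamma,\label{good}\\
\|\cN\|_{K-5,0.59}+|\cN|_{K-5,1.15}\lesssim\gamma.\label{Nb}
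\end{gather}
\end{lem}
\begin{proof}
For any weight $p$, the $L^2$ estimate for \eqref{Y} on $[0,T']$ gives
\[
\sup_t\|p(\tilde\rho,\tilde v)\|\lesssim\|pY(0)\|+\sup_t\|p(\e w,R,|w|^2)\|.
\]
For $p=h^{-0.6}$ the right side is $O(\delta)$ by \eqref{boot} and \eqref{L2}. For $p=h^{-1.2}\jb{x-x_0}^{-2}$ it is $O(\delta+\e^{0.4}\gamma+\gamma^2)=O(\delta)$. Then \eqref{I1} and \eqref{I2} give \eqref{good} for $(\tilde\rho,\tilde v)$. Next,
\[
[fg]_k\lesssim|f|_{k,0.6}\big(\|g\|_{k,-0.01}+|g|_{k,0.6}\big),
\]
and $\bar n-1$ is a Schwartz function. This gives \eqref{good} for $R$, and hence for $\mu_1$. In the same way $[B+S_0+G+i\e\rho v]_{K-4}\lesssim\gamma$, and \eqref{Qb} gives \eqref{Nb}.
\end{proof}

From now on, $\cT(Z)$ denotes any vector whose components are finite sums of terms $T_b(a,Z')$. Here $b\in\cB$, $a$ is a component of $U$ or $\overline U$, and $Z'$ is a component of $Z$ or $\overline Z$. For example, $B=\cT(\Lambda U)$. By Lemma \ref{bil}(i), $\|\cT(Z)\|\lesssim\gamma\|\omega Z\|$.

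\begin{lem}\label{normal}
We can write $U=\cV+\Q\tilde B+\Theta$, where $(\partial_\tau+i\Lambda)\cV=\Q(S_0+S_1)$ and
\[
\|\cV(0)\|_{8,1}+[\tilde B]_8+\|S_1\|_{8,1.1}+\|h^{-1/2}S_1\|_{W^{8,1}}\lesssim\delta,\qquad\|\Theta\|_{H^2}\lesssim\delta\e^{0.65}.
\]
\end{lem}
\begin{proof}
Let $f=\rho v-\bar\rho\bar v$, and solve $(\partial_\tau+i\Lambda)\Theta=i\e\Q f$ with $\Theta(0)=0$. Integrate by parts in time in Duhamel's formula and use the ion momentum equations. This gives
\[
\|\Theta\|_{H^2}\lesssim\e\sup_t\|(f,\partial_tf)\|_{H^1}\lesssim\e\sup_t\big(\|(\tilde\rho,\tilde v)\|_{H^2}+\|E\|_{H^1}\big)\lesssim\e^{0.99}\gamma\le\delta\e^{0.65}.
\]
Define $\tilde B$ by replacing each symbol $b$ in $B=\cT(\Lambda U)$ by $\tilde b$, with the sign $+$ for a factor $U$ and $-$ for a factor $\overline U$. By \eqref{nf}, $S_1$ is $G+i\e\bar\rho\bar v$ minus a sum of terms $T_{\tilde b}(\cN,\Lambda U)$ and $T_{\tilde b}(U,\Lambda\cN)$, up to conjugation of the arguments.

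Apply Lemma \ref{bil}(ii). In $S_1$, put $U$ or $w$ in the norm $\|\cdot\|_{K,-0.01}$. For the other factor use \eqref{good} or \eqref{Nb}: the weighted $L^\infty$ bound gives the $L^2$ estimate, and the weighted $L^2$ bound gives the $L^1$ estimate. The result is $O(\gamma^2+\e)$. Similarly $[\tilde B]_8\lesssim\gamma^2$. The bound for $\cV(0)$ follows from \eqref{init} and \eqref{Qb}.
\end{proof}

We turn to high frequencies. Let $D_\tau=\partial_\tau+w\cdot\nabla$. On an interval $I=[\tau_1,\tau_0]\subset[0,T'/\e]$, with time norms taken in $\tau$, set
\begin{align*}
\|Z\|_X&=\|Z\|_{L^\infty L^2}+\|\omega Z\|_{L^2L^2},\\
\tn Z&=\|\omega Z\|_{L^\infty L^2}+\|\omega Z\|_{L^2L^2}+\|(D_\tau+i\Lambda)Z\|_{L^2L^2}.
\end{align*}
The coefficient $a$ in $\cT$ is only $O(\gamma\omega)$. Because it oscillates, it acts as if it were $O(\gamma\omega^2)$.

\begin{lem}\label{tri}
If $\kappa(x)$ is real and $|\partial^\alpha\kappa|\lesssim\jb x^{-|\alpha|}$, then for $Z_1,Z_2\in C^1(I;H^\infty)$
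\[
\Big|\int_I\jb{\kappa\cT(Z_1),Z_2}\,d\tau\Big|\lesssim\gamma\,\tn{Z_1}\,\big(\tn{Z_2}+\|Z_2\|_X\big).
\]
\end{lem}
\begin{proof}
Consider one term $T_b(a,Z')$. Choose the signs so that $a'=(\partial_\tau+i\iota\Lambda)a$ is a component of $\cN$ or $\overline{\cN}$, and $F_1=(D_\tau+i\iota'\Lambda)Z'$ is a component of $(D_\tau+i\Lambda)Z_1$ or of its conjugate. Put $f=T_{\tilde b}(a,Z')$, so that $\|f\|\lesssim\gamma\|\omega Z_1\|$. By \eqref{nf},
\begin{gather*}
(D_\tau+i\Lambda)f=T_b(a,Z')+g,\\
g=T_{\tilde b}(a',Z')+T_{\tilde b}(a,F_1)+[w\cdot\nabla,T_{\tilde b}(a,\cdot)]Z'.
\end{gather*}
By \eqref{Nb} and Lemmas \ref{calc} and \ref{bil}, both $T_{\tilde b}(a',\cdot)$ and the commutator lie in $\gamma\Psi^0(\omega^2)$. Hence $\|\omega^{-1}g\|\lesssim\gamma(\|\omega Z_1\|+\|F_1\|)$. For the corresponding component of $Z_2$ we have
\begin{align*}
\frac d{d\tau}\jb{\kappa f,Z_2}={}&\jb{\kappa T_b(a,Z'),Z_2}+\jb{\kappa g,Z_2}+\jb{\kappa f,(D_\tau+i\Lambda)Z_2}\\
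&+\jb{(\dv(\kappa w)+i[\Lambda,\kappa])f,Z_2}.
\end{align*}
The operator in the last term lies in $\Psi^0(\omega)$. Integrating over $I$ proves the lemma.
\end{proof}

Let $\mathcal PZ=i\nabla\bar\phi\cdot\nabla\Lambda^{-1}\re Z$. This is the leading part of $S_0$.

\begin{lem}\label{mor}
If $Z,Z_1\in C^1(I;H^\infty)$ and $(D_\tau+i\Lambda)Z=\mathcal PZ+\cT(Z)+\cT(Z_1)+F$, then
\[
\|Z\|_X\lesssim\mathcal R:=\|Z(\tau_1)\|+\|\omega\Lambda^{-1}Z\|_{L^2L^2}+\|\omega^{-1}F\|_{L^2L^2}+\tn{Z_1}.
\]
\end{lem}
\begin{proof}
\textit{Step 1. Removal of $\mathcal P$.} Let $\zeta=e^{\bar\phi/2}$, and define
\[
W=Z+\mathcal AZ,\qquad\mathcal AZ=\Lambda(\zeta-1)\Lambda^{-1}\re Z+i(\zeta-1)\im Z .
\]
The inverse map is obtained by replacing $\zeta$ by $1/\zeta$. So $W$ and $Z$ have equivalent weighted $L^2$ norms, and $\|\omega\Lambda^{-1}W\|\lesssim\|\omega\Lambda^{-1}Z\|$. With $f=\Lambda^{-1}\re Z$ we have
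\[
i\Lambda W-(1+\mathcal A)(i\Lambda Z-\mathcal PZ)=i\big(\Lambda^2(\zeta f)-\zeta\Lambda^2f+\zeta\nabla\bar\phi\cdot\nabla f\big)=-i(\Delta\zeta)f .
\]
The two operators in $\mathcal A$ lie in $\Psi^0(\omega^2)$. Their commutators with $D_\tau$ lie in $\gamma\Psi^0(\omega^2)$, since $\partial_\tau\zeta=\e\partial_t\zeta$ and $\e\le\gamma$. Therefore
\begin{gather*}
(D_\tau+i\Lambda)W=\cT(Z)+\cT(Z_1)+F',\qquad\|\omega^{-1}F'\|_{L^2L^2}\lesssim\mathcal R+\gamma\|Z\|_X .
\end{gather*}
Let $\Pi=-i\nabla\Lambda^{-1}$. As $[w\cdot\nabla,\Pi]\in\gamma\Psi^0(\omega)$, the equations also give
\begin{equation}\label{waves}
\tn Z+\tn W+\tn{\Pi W}\lesssim\|Z\|_X+\mathcal R .
\end{equation}

\textit{Step 2. The multiplier.} The field $\mathbf X=(2-\jb x^{-0.1})\,x/\jb x$ is bounded, and $\nabla\mathbf X$ is symmetric with $\nabla\mathbf X\ge0.1\jb x^{-1.1}I$. Let
\[
M=C_0-\tfrac12(\mathbf X\cdot\Pi+\Pi\cdot\mathbf X),
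\]
with $C_0$ so large that $M\ge1$. By Lemma \ref{calc},
\[
M=C_0-\mathbf X\cdot\Pi+M_1,\qquad i[\Lambda,M]=-\sum\Pi_j(\partial_j\mathbf X_k)\Pi_k+M_2,
\]
where $M_1\in\Psi^{-1}(\jb x^{-1})$ and $M_2\in\Psi^{-1}(\jb x^{-2})$. Using $1=\Pi\cdot\Pi+\Lambda^{-2}$, we deduce
\begin{equation}\label{pos}
\jb{i[\Lambda,M]W,W}\le-c\|\jb x^{-0.55}W\|^2+C\|\omega\Lambda^{-1}W\|\,\|\omega W\| .
\end{equation}

\textit{Step 3. The energy identity.} We have
\begin{align*}
\frac d{d\tau}\jb{MW,W}={}&\jb{i[\Lambda,M]W,W}+\jb{((\dv w)M-[M,w\cdot\nabla])W,W}\\
&+2\re\jb{\cT(Z)+\cT(Z_1)+F',MW}.
\end{align*}
Modulo $\gamma\Psi^0(\omega^2)$, the operator in the second term is
\[
(\dv w)(C_0-\mathbf X\cdot\Pi)+\mathbf X\cdot[\Pi,w\cdot\nabla].
\]
Applied to $W$, this is a sum of terms $\kappa\cT(W)$ with $\kappa=1$ or $\mathbf X_k$. In the third term, the pairing of $\cT(Z)+\cT(Z_1)$ with $M_1W$ is $O(\gamma\|\omega(Z,Z_1)\|\,\|\omega W\|)$. Its pairings with $C_0W$ and $\mathbf X\cdot\Pi W$ are covered by Lemma \ref{tri}. By that lemma and \eqref{waves}, all these terms integrate to $O(\gamma(\|Z\|_X+\mathcal R)^2)$.

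Since $|I|\le T/\e$, we have $\|\omega W\|_{L^2L^2}\lesssim\|\jb x^{-0.55}W\|_{L^2L^2}+\|W\|_{L^\infty L^2}$. Integrating the identity from $\tau_1$ to any $\tau\in I$ and using \eqref{pos}, we get
\[
\|Z\|_X^2\lesssim\mathcal R^2+\mathcal R\|Z\|_X+\gamma\|Z\|_X^2 .
\]
The lemma follows because $\gamma$ is small.
\end{proof}

We apply this to derivatives of $U$, with a cut-off at frequency $N$. For $1\le N\le\infty$ set
\begin{equation}\label{m}
m(\xi)=\jb\xi^s\jb{\xi/N}^{-s-4},\qquad\m=m(D),\qquad Z=\m U .
\end{equation}

\begin{lem}\label{Zeq}
Uniformly in $N$, we have $(D_\tau+i\Lambda)Z=\mathcal PZ+\cT(Z)+F$, where for every $\lambda\in(0,1)$
\begin{equation}\label{F}
\|\omega^{-1}F\|+\|\omega\Lambda^{-1}Z\|\le C(\gamma+\lambda)\|\omega Z\|+C_\lambda\delta .
\end{equation}
Moreover,
\begin{equation}\label{mR}
\|\m R\|+\|\m(|w|^2)\|\lesssim\|\omega Z\|+\|\tilde\rho\|_{H^s}+\delta .
\end{equation}
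\end{lem}
\begin{proof}
\textit{Step 1. Products.} We use a paraproduct decomposition \cite{B}. Let $\theta(\xi,\eta)$ be a smooth function of $\jb\xi/\jb\eta$, supported in $\jb\xi\le2\jb\eta$, with $\theta(\xi,\eta)+\theta(\eta,\xi)=1$. We have $|\partial^\alpha m(\xi)|\lesssim m(\xi)\jb\xi^{-|\alpha|}$ and $m(\xi)\jb\xi^4\approx\min(\jb\xi,N)^{s+4}$. So on the support of $\theta$, for $0\le r\le1$,
\begin{equation}\label{msym}
|(\partial^\alpha m)(\eta+r\xi)|\lesssim m(\eta)\jb\xi^{4+|\alpha|}\jb\eta^{-|\alpha|}.
\end{equation}
The same holds for $m(\xi)\jb\xi$. The powers of $\jb\xi$ do not depend on $s$. In particular $b=\theta\,m(\xi+\eta)/m(\eta)\in\cB$, and
\begin{equation}\label{para}
\m(fg)=T_b(f,\m g)+T_b(g,\m f).
\end{equation}
For a Schwartz function $f$, Lemma \ref{calc} gives
\begin{equation}\label{conj}
\m f\m^{-1}-f\in\Psi^{-1}(\omega^2).
\end{equation}

By \eqref{para}, $\|\m(|w|^2)\|\lesssim\gamma\|\omega Z\|$, and by induction $\|\m(\mu^j)\|\le(C\gamma)^{j-1}\|\omega\m\mu\|$ for $j\ge2$. Expand $e^\mu$ and use \eqref{conj} and \eqref{mu}. This gives
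\[
\|\m R\|\lesssim\|\omega\m\mu\|\lesssim\|\omega Z\|+\|\tilde\rho\|_{H^s}+\|\Lambda^{-2}\m R\|.
\]
Since $\|\Lambda^{-2}\m R\|\le\lambda^2\|\m R\|+\lambda^{-s}\|R\|$ for all $\lambda\in(0,1)$, \eqref{mR} follows from \eqref{L2}.

\textit{Step 2. Quadratic terms.} Apply $\m$ to \eqref{U}. The projector $\Q$ acts as the identity except on $(n-1)w$ and $\e\rho v$. On $(n-1)w=(\bar n-1+\mu_0+\mu_1+R)w$ we split it into $\chi(D)\Q$, which has a smooth symbol, and $(1-\chi(D))\Q$. We also use $\nabla(w\cdot z)=w\cdot\nabla z+z\cdot\nabla w$.

First consider
\[
w\cdot\nabla Z-\m\Lambda(w\cdot\nabla w)-i\m(w\cdot\nabla z),
\]
and let $\xi$ be the frequency of the undifferentiated factor $w$. The part cut off by $\theta$ involves the symbol $\theta\,\eta\,(m(\eta)-m(\xi+\eta))/m(\eta)$ and its analogue for $m(\xi)\jb\xi$. These lie in $\cB$ by \eqref{msym}. In the part cut off by $1-\theta$ we treat the three terms separately. The first has symbol $i(1-\theta)\eta\in\cB$. In the other two we take $\nabla w$ or $\nabla z$ as the coefficient and $\m\Lambda w=\re Z$ as the argument, and use \eqref{msym} with $\xi$ and $\eta$ exchanged. So the whole expression is of the form $\cT(Z)$. By \eqref{para} and Leibniz' rule, so are $\m(z\cdot\nabla w)$, $\m\nabla(w\cdot\Lambda^{-2}z)$ and $\chi(D)\Q\m(\mu_0w)$.

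\textit{Step 3. Remaining terms.} Since $\operatorname{curl}w=0$ and $\m w=\Lambda^{-1}\re Z$, \eqref{conj} shows that
\[
i\m\nabla(w\cdot\nabla\bar\phi)-i\chi(D)\Q\m((\bar n-1)w)=\mathcal PZ+F_1,\qquad\|\omega^{-1}F_1\|\lesssim\|\omega\Lambda^{-1}Z\|.
\]
The terms coming from $G$ are products $fg$, with $f\in\{w,\nabla w\}$ and $g\in\{R,\mu_1,\nabla\mu_1,\nabla^2\mu_1\}$. By \eqref{para}, \eqref{good} and \eqref{mR},
\[
\|\omega^{-1}\m(fg)\|\lesssim|f|_{k_0,0.55}\|\m g\|+|g|_{k_0,1.1}\|\omega\m f\|\lesssim\gamma\|\omega Z\|+\gamma^2 .
\]
By \eqref{Qb} and $|n-1|\lesssim\omega$,
\begin{gather*}
\|\omega^{-1}\m(1-\chi(D))\Q((n-1)w)\|\lesssim\|w\|\lesssim\delta,\\
\|\omega^{-1}\e\m\Q(\rho v)\|\lesssim\e+\e^{0.45}\gamma\lesssim\delta .
\end{gather*}
Finally, $\Lambda^{-1}\chi(\lambda D)\in\lambda\Psi^0(1)$, and $\|(1-\chi(\lambda D))Z\|\le C_\lambda\|U\|_{H^{-1}}$. Thus $\|\omega\Lambda^{-1}Z\|\le C\lambda\|\omega Z\|+C_\lambda\delta$, which completes the proof of \eqref{F}.
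\end{proof}

\begin{lem}\label{grow}
Uniformly in $N\in[1,\infty]$, on $I=[0,\tau_0]$,
\begin{equation}\label{growth}
\|Z\|_X\lesssim\delta\jb{\tau_0}^{1/2}.
\end{equation}
Moreover, $\|(\tilde\rho,\tilde v)\|_{H^s}\lesssim\delta$ on $[0,T']$.
\end{lem}
\begin{proof}
Lemmas \ref{mor} and \ref{Zeq}, with $\lambda$ small and fixed, give \eqref{growth}. Now take $N=\infty$. By \eqref{boot}, $V$ is bounded in $H^s$. Also $\e\|w\|_{H^s}\lesssim\|\omega Z\|$. The $H^s$ estimate for \eqref{Y} and \eqref{mR} therefore yield
\[
\frac d{dt}\|Y\|_{H^s}\lesssim\|Y\|_{H^s}+\|\omega Z\|+\delta .
\]
By \eqref{growth}, $\int_0^{T'}\|\omega Z\|\,dt\lesssim\e^{1/2}\|\omega Z\|_{L^2_\tau L^2}\lesssim\delta$, and $\e\|w\|_{H^s}\lesssim\e^{1/2}\delta$. Gronwall's inequality ends the proof.
\end{proof}

The bound \eqref{growth} grows with $\tau_0$. To remove this growth locally in space, we first show that $U$ contains almost no wave coming in from far away.

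\begin{lem}\label{noreturn}
Let $q(\xi)$ be a symbol of order $-1$ supported in $|\xi|\ge1$, and let $f=q(D)U(\tau)$. For all $\tau\in[0,T'/\e]$ and $\ell\ge1$,
\[
\big\|\jb x^{-0.55}e^{-ir\Lambda}f\big\|_{(L^\infty_r\cap L^2_r)([\ell,\infty);L^2)}\lesssim\delta(\ell^{-1}+\e)^{1/20}.
\]
\end{lem}
\begin{proof}
By \eqref{L2}, $\|Jf\|_{L^2}\lesssim\delta$. We claim that
\begin{equation}\label{inc}
\|Jf\|_{L^2(y\le-\ell/2)}\lesssim\delta(\ell^{-1}+\e)^{1/10}.
\end{equation}
Decompose $U$ as in Lemma \ref{normal}. The term $\Theta$ is acceptable by the isometry, and $\Q\tilde B$ by \eqref{J1}. For $\cV$ use Duhamel's formula. Since $\|\Lambda^{-1}S_0\|_{0,1.1}\lesssim\|w\|$, we have $\|\Lambda^{-1}(S_0+S_1)\|_{0,1.1}\lesssim\delta$. The free flow translates $y$ to the right. So \eqref{J1} bounds the contribution of $\cV$ by
\[
C\delta(\ell^{-1}+\e)+C\delta\int_0^{T/\e}\big((\ell+r)^{-1.1}+\e^{1.1}\big)\,dr ,
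\]
and \eqref{inc} follows.

By \eqref{J2}, $\|\jb x^{-0.55}e^{-ir\Lambda}f\|\lesssim\|\jb{y+r}^{-0.55}Jf\|_{L^2}$. For $y\le-\ell/2$ use \eqref{inc} and $\int\jb{y+r}^{-1.1}dr\lesssim1$. For $y>-\ell/2$ and $r\ge\ell$ use $\jb{y+r}\ge r/2$.
\end{proof}

\begin{lem}\label{reg}
On $[0,T']$ we have $\|\omega U\|_{H^\sigma}+\|\omega\mu\|_{H^{\sigma+1}}\lesssim\delta$.
\end{lem}
\begin{proof}
Fix $\tau_0\le T'/\e$ and $N<\infty$, let $Z$ be as in \eqref{m}, and put $L=N^s$. We shall prove that
\begin{equation}\label{key}
\|\omega Z(\tau_0)\|\lesssim\mathcal G:=\delta\big(L^{1/2}+N^{s+4}L^{-1/60}\big).
\end{equation}
If $\tau_0\le L$ this follows from \eqref{growth}. Otherwise $\e\lesssim1/L$, and we work on $I=[\tau_1,\tau_0]$ with $\tau_1=\tau_0-L$. Define
\[
\psi(\tau)=\frac{\tau-\tau_1}L,\qquad\Gamma(\tau)=-\frac1L\int_{\tau_1}^\tau e^{-i(\tau-\tau')\Lambda}Z(\tau')\,d\tau',\qquad Z^\sharp=\psi Z+\Gamma .
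\]
The function $\Gamma$ cancels the error $\psi'Z$ made by the time cut-off.

\textit{Step 1. $\Gamma$ is locally small.} Put $\delta_1=\delta N^{s+4}$. We have
\[
\Lambda^2Z=N^{s+4}q(D)U+(1-\chi(D))\Lambda^2Z,
\]
where $q=N^{-s-4}\chi\jb\xi^2m$ is as in Lemma \ref{noreturn}, uniformly in $N$. By \eqref{L2}, the two terms are $O(\delta_1)$ and $O(\delta)$ in $L^2$. We estimate their contributions to $\omega\Lambda^2\Gamma$ in $L^\infty L^2\cap L^2L^2$.

The second term contributes $O(\delta L^{1/2})$. For the first, use $\omega\lesssim\jb x^{-0.55}+\e^{0.55}$. The constant part of the weight gives $O(\e^{0.55}L^{1/2}\delta_1)=O(\delta_1L^{-1/20})$. For the other part, split the integral at $\tau-\tau'=L^{1/3}$. The range $\tau-\tau'\le L^{1/3}$ gives $O(\delta_1L^{-1/6})$. By Minkowski's inequality in $\tau'$ and Lemma \ref{noreturn}, the remaining range gives $O(\delta_1L^{-1/60})$.

Finally, $(D_\tau+i\Lambda)\Lambda\Gamma=-L^{-1}\Lambda Z+w\cdot\nabla\Lambda\Gamma$, and $L^{-1}\|\Lambda Z\|_{L^2L^2}\lesssim\delta_1L^{-1/2}$. Hence
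\begin{equation}\label{Gam}
\|\omega\Lambda^2\Gamma\|_{L^\infty L^2\cap L^2L^2}+\tn{\Lambda\Gamma}\lesssim\mathcal G .
\end{equation}

\textit{Step 2. The estimate for $Z^\sharp$.} We have $Z^\sharp(\tau_1)=0$, and by Lemma \ref{Zeq}
\[
(D_\tau+i\Lambda)Z^\sharp=\mathcal PZ^\sharp+\cT(Z^\sharp)+\big(w\cdot\nabla\Gamma-\cT(\Gamma)\big)+\psi F-\mathcal P\Gamma .
\]
The bracket is of the form $\cT(\Lambda\Gamma)$, and $\|\omega^{-1}\mathcal P\Gamma\|\lesssim\|\omega\Gamma\|$. Lemma \ref{mor}, \eqref{F} and \eqref{Gam} give
\[
\|Z^\sharp\|_X\le C(\gamma+\lambda)\|\omega\psi Z\|_{L^2L^2}+C_\lambda\mathcal G\le C(\gamma+\lambda)\|Z^\sharp\|_X+C'_\lambda\mathcal G .
\]
For small $\lambda$ and $\gamma$ we get $\|Z^\sharp\|_X\lesssim\mathcal G$. As $Z(\tau_0)=Z^\sharp(\tau_0)-\Gamma(\tau_0)$, this proves \eqref{key}.

\textit{Step 3. Summation.} Let $U_N$, $N=1,2,4,\dots$, be the nonhomogeneous Littlewood-Paley blocks of $U(\tau_0)$. Since $m\approx N^s$ on the spectrum of $U_N$ and $s=60(\sigma+5)$,
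\[
\|\omega\Lambda^\sigma U_N\|\lesssim N^{\sigma-s}\mathcal G\lesssim\delta N^{-1}.
\]
Summing gives $\|\omega U\|_{H^\sigma}\lesssim\delta$. Moser's inequality on unit balls gives $\|\omega R\|_{H^{\sigma-1}}\lesssim\|\omega\mu\|_{H^{\sigma-1}}$. So, by \eqref{mu} and Lemma \ref{grow},
\[
\|\omega\mu\|_{H^{\sigma+1}}\lesssim\delta+\|\omega\mu\|_{H^{\sigma-1}}.
\]
The last term is absorbed by interpolation with \eqref{L2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
Lemmas \ref{rel} and \ref{grow} give $d+\|(\tilde\rho,\tilde v)\|_{H^s}\lesssim\delta$. Apply \eqref{I1} with $\beta=0$ to $w$, $\mu$ and $E$, using \eqref{L2} and Lemma \ref{reg}. This gives
\begin{equation}\label{HK}
\|(U,\mu)\|_{K+2,-0.01}\lesssim\delta .
\end{equation}
In particular $|\mu|_{K,-1}\lesssim\delta$, and then $[\mu_1]_K\lesssim\delta$ by \eqref{good}.

The coefficients of $S_0$ are Schwartz functions. So \eqref{HK} and Lemma \ref{normal} show that the right side of Lemma \ref{decay}, with $S=S_0+S_1$, is $O(\delta)$. Thus $|\cV|_{0,0.65}\lesssim\delta$. The same bound holds for $\Q\tilde B$ by \eqref{Qb}, and for $\Theta$ because $h\ge\e$. Therefore $|U|_{0,0.65}\lesssim\delta$, and \eqref{I2} with Lemma \ref{reg} gives $|U|_{K+1,0.64}\lesssim\delta$. Finally, \eqref{mu} gives $|\mu|_{K,0.6}\lesssim\delta$. Hence $\mathcal E\lesssim\delta$.
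\end{proof}

\section{Zero-electron-mass limit}
With the uniform bounds at hand, we pass to the limit, and then show that some restriction on the size of the electron data is needed.

\subsection{Convergence}
\begin{proof}[Proof of Theorem \ref{thm2}]
The estimate \eqref{two} is Lemma \ref{rel}, and it gives the stated equivalence. Convergence in $W^{1,\infty}$ follows by interpolation between $L^2$ and the $W^{2,\infty}$ bounds contained in \eqref{main}.

For \eqref{rate} we refine the corrector in \eqref{Y}. Let $\mathcal H=-\Delta+\bar n$ and $R_2=\bar n(e^\mu-1-\mu)$. Then $\dv z=\mathcal H\mu+R_2-\tilde\rho$, so that
\[
E=\mathcal Kz+\nabla\mathcal H^{-1}(\tilde\rho-R_2),\qquad\mathcal K=I+\nabla\mathcal H^{-1}\dv .
\]
Since $\inf\bar n>0$, the operators $\mathcal K$, $\partial_t\mathcal K$ and $\nabla\mathcal H^{-1}$ are bounded on $L^2$. As $\mathcal Kw$ is a gradient,
\[
\|\nabla\mathcal Kw\|=\|\dv\mathcal Kw\|=\|\bar n\mathcal H^{-1}\dv w\|\lesssim\|w\|.
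\]
Set $Y_1=V-\bar V+(0,\e\mathcal Kw)$. Using $\e\partial_tw=z-w\cdot\nabla w$, we find
\begin{align*}
\partial_tY_1+\sum A_j(V)\partial_jY_1={}&-\sum\big(A_j(V)-A_j(\bar V)\big)\partial_j\bar V+\e\sum A_j(V)\partial_j(0,\mathcal Kw)\\
&+\big(0,\ \e(\partial_t\mathcal K)w-\mathcal K(w\cdot\nabla w)-\nabla\mathcal H^{-1}(\tilde\rho-R_2)\big).
\end{align*}
By \eqref{main}, the right side is $O(\|Y_1\|+\e\delta+\delta^2)$ in $L^2$. Also $\|\e\mathcal Kw\|\lesssim\e\delta\le\delta^2$. The energy estimate and Gronwall's inequality give \eqref{rate}.
\end{proof}

\subsection{Breakdown for large electron data}
\begin{proof}[Proof of Theorem \ref{thm3}]
We adapt the argument of Sideris \cite{Si}. Consider the smooth solution for $\tau\le1$, as long as it exists. By uniqueness it is spherically symmetric. Radial vector fields are gradients, so $\partial_t\nabla\phi=\rho v-nu$, and the system is a local symmetric hyperbolic one. In the variable $\tau$, its characteristic speeds at the rest state are at most $1$. The local energy estimate then shows that the solution is at rest for $|x|\ge1+\tau$.

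Let $B_2=\{|x|\le2\}$. We have $\int_{B_2}n=\int_{B_2}\rho=|B_2|$, and by Gauss' theorem
\[
\big||x|\,x\cdot\nabla\phi\big|=\frac1{4\pi}\Big|\int_{|y|\le|x|}(n-\rho)\,dy\Big|\le\frac{|B_2|}{4\pi}\qquad\text{on }B_2 .
\]
Put $f(\tau)=\int|x|\,x\cdot nw\,dx$. Since $\partial_\tau(nw)+\dv(nw\otimes w)+\nabla n=n\nabla\phi$ and $w$ is radial,
\[
f'=2\int|x|\,n|w|^2+4\int|x|(n-1)+\int n|x|\,x\cdot\nabla\phi\ge2\int|x|\,n|w|^2-C .
\]
The Cauchy-Schwarz inequality gives $f^2\le8|B_2|\int|x|\,n|w|^2$. Hence $f'\ge2cf^2-C$ with absolute constants $c,C>0$.

Now $f(0)=A\int|x|^3g(|x|)\,dx$. For large $A$ we have $cf(0)^2\ge C$ and $cf(0)>1$. Then $f'\ge cf^2$, so the solution cannot stay smooth beyond $\tau=1/(cf(0))<1$. In the original time this bound is $C\e/A$.
\end{proof}

\end{document}
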